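\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\I}{\mathcal I}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{How much are symmetric convex sets positively correlated?}
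\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the gap in Royen's Gaussian correlation inequality is at
least a universal multiple of \(\I/\log(e/\I)\), where \(\I\) is the inner
product of the influences of the two convex sets. This is the exact
analogue of Talagrand's quantitative FKG inequality, and its order is
optimal. It settles the problem left open by De, Nadimpalli and Servedio
\cite{DNS}, whose bound has a squared logarithm. The result extends to
even quasi-concave functions.
\end{abstract}

\section{Introduction}

Let \(\gamma\) be the standard Gaussian measure on \(\R^n\). A subset \(A\)
of \(\R^n\) is symmetric if \(A=-A\). For matrices, we write
\(\langle M,N\rangle=\tr(M^{T}N)\), we denote by \(\|M\|_2\) the associated
norm and by \(\|M\|_{\op}\) the operator norm, and \(M\preceq N\) means that
\(N-M\) is positive semi-definite.

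The Gaussian correlation inequality, proved by Royen \cite{Royen} (see
also \cite{LM}), asserts that two symmetric convex sets \(A\) and \(B\)
always satisfy
\[
\gamma(A\cap B)\,\geq\,\gamma(A)\gamma(B)\,.
\]
We are interested in the size of the gap
\[
\Delta(A,B)\,=\,\gamma(A\cap B)-\gamma(A)\gamma(B)\,.
\]
The model for this question is a theorem of Talagrand \cite{Talagrand}. Set
\[
\varphi(x)\,=\,\frac{x}{\log(e/x)}\quad\text{for }0<x\leq1\,,
\qquad \varphi(0)=0\,.
\]
Talagrand showed that the covariance of two increasing subsets of the
uniform discrete cube is at least a constant times \(\varphi(W)\), where
\(W\) is the inner product of their vectors of influences. These
influences are the Fourier coefficients of degree one. For a symmetric
set, the Hermite coefficients of degree one vanish. De, Nadimpalli and
Servedio \cite{DNS,DNS2} discovered that those of degree two take over
their role. We record their definition in matrix form.

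\begin{definition}[Influence]
The influence matrix of a function \(u\) in \(L^2(\gamma)\) is
\[
\Inf(u)\,=\,\frac1{\sqrt2}\int u(x)\,(\Id-xx^{T})\,d\gamma(x)\,.
\]
The joint influence of \(u\) and \(v\) is
\(\I(u,v)=\langle\Inf(u),\Inf(v)\rangle\). For sets, we write
\(\Inf(A)=\Inf(\1_A)\) and \(\I(A,B)=\I(\1_A,\1_B)\).
\end{definition}

\noindent
Thus \(\I(u,v)\) is the inner product in \(L^2(\gamma)\) of the components
of degree two in the Hermite expansions of \(u\) and \(v\). The influence
matrix of a symmetric convex set is positive semi-definite (see
\cite{DNS}, or lemma~\ref{lem:field} below). Together with Bessel's
inequality, this gives
\begin{equation}
\label{eq:bessel}
0\,\leq\,\I(A,B)\,\leq\,\sqrt{\gamma(A)\gamma(B)}\,.
\end{equation}
The quantitative Gaussian correlation inequality of \cite{DNS} states that,
for a universal constant \(c>0\),
\begin{equation}
\label{eq:DNS}
\Delta(A,B)\,\geq\,c\,\frac{\I(A,B)}{\log^2\bigl(e/\I(A,B)\bigr)}\,.
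\end{equation}
The same paper shows that \eqref{eq:DNS} is within one logarithmic factor
of the truth. This leaves open the correct power of the logarithm, between
\(1\) and \(2\), and in particular whether Talagrand's inequality holds for
symmetric convex sets. Our main result is that it does.

\begin{theorem}
\label{thm:sets}
There is a universal constant \(c>0\) such that, in every dimension, all
symmetric convex sets \(A\) and \(B\) satisfy
\[
\Delta(A,B)\,\geq\,c\,\varphi\bigl(\I(A,B)\bigr)\,.
\]
\end{theorem}

\noindent
The proof gives \(c=10^{-9}\), a value which we have not tried to optimize.
The function \(\varphi\), on the other hand, cannot be improved. We check
in section~\ref{sec:examples} that, for every small \(x\), the infimum of
\(\Delta(A,B)\) over the pairs with \(\I(A,B)=x\) is of order
\(\varphi(x)\), even among sets of measure \(1/2\). Our second result is
the functional form of theorem~\ref{thm:sets}.

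\begin{definition}[Even quasi-concave function]
A function \(u:\R^n\to\R\) is even quasi-concave if the set \(\{u>s\}\) is
symmetric and convex for every real number \(s\).
\end{definition}

\begin{theorem}
\label{thm:functions}
There is a universal constant \(c'>0\) such that, in every dimension, all
even quasi-concave functions \(u\) and \(v\) in \(L^2(\gamma)\) with positive
variances satisfy
\[
\Cov(u,v)\,\geq\,c'\sqrt{\Var(u)\Var(v)}\;
\varphi\left(\frac{\I(u,v)}{\sqrt{\Var(u)\Var(v)}}\right),
\]
where the covariance and the variances are taken under \(\gamma\).
\end{theorem}

\noindent
This class contains the even log-concave functions and the opposites of
the even convex functions. Theorem~\ref{thm:functions} therefore also
quantifies the even case of the inequalities of Hu \cite{Hu} and
Harg\'e \cite{Harge}.

Our use of a non-negative defect echoes the work of Tesio \cite{Tesio} on the gap in
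the BK inequality, which builds on \cite{Talagrand}. Tesio first replaces
the gap by a gap in a product space. Exact identities for sections then
express the products of influences through a non-negative defect. Finally,
exponential moments control what can happen on this defect, at the cost of
the logarithm of its mass. Sections along coordinates are not available to
us, since a section of a symmetric set need not be symmetric. We work
instead with many weakly correlated copies of the two sets, and we take
sections along the copies.

For increasing events, Talagrand's inequality has been refined in several
directions \cite{KMS,KKM,Eldan,CLWW}. In particular, Eldan \cite{Eldan}
showed that an antipodal symmetry replaces the logarithm by its square
root. These works rely on the non-negativity of the partial derivatives of
an increasing function, which has no direct counterpart here. On the convex
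side, the refinements of Royen's theorem in \cite{Tehranchi,ACS,MNT} involve
the Minkowski sum \(A+B\) rather than the influences. Milman \cite{Milman}
gave a new proof of the theorem, based on a self-convolution inequality of
Nakamura and Tsuji \cite{NT1}, and he combined that inequality with the
central limit theorem to study the case of equality. Nakamura and Tsuji
\cite{NT2} then treated centered convex sets. Self-convolution is an
essential ingredient for us too, but we stop it after finitely many steps.
We also keep from \cite{DNS} the idea of using holomorphy in the noise
parameter. As far as we know, \eqref{eq:DNS} was until now the best bound
in terms of influences.

Section~\ref{sec:sketch} describes the argument informally. The product
space, its sections and the defect are constructed in
section~\ref{sec:identities}, and section~\ref{sec:estimates} collects the
estimates that we need on them. The two theorems are proved in
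section~\ref{sec:proofs} and tested on examples in
section~\ref{sec:examples}. Three technical lemmas are proved in the
appendix.

\section{Proof strategy}
\label{sec:sketch}

For \(-1\leq\rho\leq1\), the noise operator is defined by
\[
T_\rho u(x)\,=\,\int u\bigl(\rho x+\sqrt{1-\rho^2}\,z\bigr)\,d\gamma(z)\,.
\]
It is self-adjoint on \(L^2(\gamma)\), and it multiplies the Hermite
component of degree \(k\) by \(\rho^k\). The rest of this section is only a
guide to the proof. We write \(\Delta=\Delta(A,B)\), \(\I=\I(A,B)\) and
\(d=\log(1/\Delta)\), and we think of sets whose measures are not small.

Let us first see where the square in \eqref{eq:DNS} comes from. The function
\[
\rho\,\longmapsto\,\Cov(\1_A,T_\rho\1_B)\,=\,\I\rho^2+\cdots
\]
is holomorphic and bounded by \(1\) in the unit disc. Near the origin, and
up to an error smaller than \(\Delta\), it is a polynomial whose degree is
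of order \(d\). Royen's proof shows that it lies between \(0\) and
\(\Delta\) on \([-1,1]\). By Bernstein's inequality, each derivative at the
origin costs a factor \(d\), and we obtain \(\I\lesssim d^2\Delta\).

We shall construct another bounded holomorphic function \(Q\) such that
\(Q(0)\geq\I/4\) and
\begin{equation}
\label{eq:goal}
|\rho\,Q(\rho)|\,\lesssim\,\Delta\,(1+d|\rho|)
\end{equation}
for small real \(\rho\). A single derivative now suffices to reach \(\I\),
and this saves one logarithm.

The bound \eqref{eq:goal} comes from counting interactions. Take \(m\)
independent Gaussian vectors \(X_i\) and \(m\) independent Gaussian vectors
\(Y_l\), with correlation \(\rho\lesssim1/m\) between every \(X_i\) and every
\(Y_l\). Ask that all the \(X_i\) fall in \(A\) and all the \(Y_l\) in
\(B\). Self-convolution shows that the correlations multiply the
probability of this event by at most \(e^{Cm\Delta}\). If we add the
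constraints on the \(X_i\) one at a time, one of them therefore gains at
most a factor \(1+C\Delta\), although it interacts with all the \(Y_l\).

It remains to show that these \(m\) interactions add up. Each of them is
bounded below by \(\rho^2\) times the integral of a non-negative function
\(\omega\), the defect, against a weight created by the other copies. We
define \(Q(\rho)\) as the mass of the defect. This mass may be as small as
\(e^{-d}\), so the typical value of the weight is of no use. However, the
logarithm of the weight has exponential tails at scale \(m\rho^2\), and so
its average over the defect is at least \(-Cm\rho^2d\). This leads to
\[
m\rho^2\,Q(\rho)\,\lesssim\,\Delta\exp\bigl(Cm\rho^2d\bigr)\,.
\]
Taking \(m\) of order \(\min\bigl(1/\rho,1/(d\rho^2)\bigr)\) gives
\eqref{eq:goal}.

\section{Section identities in the product space}
\label{sec:identities}

We rely on the following three theorems.
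\begin{enumerate}
\item[(R)] \emph{Royen's theorem} \cite{Royen}. If \(u\) and \(v\) are even
quasi-concave functions in \(L^2(\gamma)\), the map
\(\rho\mapsto\int u\,T_\rho v\,d\gamma\) is non-decreasing on \([0,1]\). In
particular, \(\Cov(u,v)\geq0\). This formulation is given in
\cite[section~3.3]{Milman} for non-negative functions. The general case
follows by truncating and adding constants.
\item[(P)] \emph{Pr\'ekopa's theorem} \cite{Prekopa}. Integrating a
log-concave function in some of its variables gives a log-concave function
of the other variables.
\item[(BL)] \emph{The Brascamp--Lieb inequality} \cite{BL}. If a
probability measure \(\nu\) has density \(e^{-W}\), where \(W\) is of class
\(C^2\) with positive definite Hessian, then every \(C^1\) function \(h\) in
\(L^2(\nu)\) satisfies
\(\Var_\nu(h)\leq\int\nabla h\cdot(\nabla^2W)^{-1}\nabla h\,d\nu\).
\end{enumerate}

From now on, \(A\) and \(B\) are symmetric convex sets with positive
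measures \(a=\gamma(A)\) and \(b=\gamma(B)\). We smooth their indicator
functions by setting
\[
f\,=\,T_{1/\sqrt2}\1_A\,=\,e^{-V}\,,\qquad
g\,=\,T_{1/\sqrt2}\1_B\,=\,e^{-U}\,.
\]
The functions \(V\) and \(U\) are smooth, even and non-negative. The means
of \(f\) and \(g\) are \(a\) and \(b\), and their influence matrices are
\(\Inf(A)/2\) and \(\Inf(B)/2\).

\begin{lemma}
\label{lem:potential}
At every point, \(0\preceq\nabla^2V\preceq\Id\) and
\(\|\nabla^2V\|_2^2\leq4V\). The same holds for \(U\).
\end{lemma}

\begin{proof}
The number \(f(x)\) is the measure of \(\sqrt2A\) under the Gaussian law
\(N(x,\Id)\). Let \(\nu_x\) be this law conditioned on \(\sqrt2A\), and let
\(\Sigma_x\) be the covariance matrix of \(\nu_x\). Differentiating twice
gives \(\nabla^2V(x)=\Id-\Sigma_x\). By (P), the function \(V\) is convex, so
the eigenvalues \(\sigma_i\) of \(\Sigma_x\) belong to \(]0,1]\). The
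relative entropy of \(\nu_x\) with respect to \(N(x,\Id)\) equals \(V(x)\).
Since Gaussian laws maximize the entropy for a given covariance,
\[
V(x)\,\geq\,\frac12\sum_{i=1}^n(\sigma_i-1-\log\sigma_i)
\,\geq\,\frac14\sum_{i=1}^n(1-\sigma_i)^2\,.\qedhere
\]
\end{proof}

We now introduce the product space. We call a pair \((m,\rho)\)
\emph{admissible} if
\[
m\in\{1,2,4,8,\dots\}\qquad\text{and}\qquad0<\rho\leq\frac1{8m}\,.
\]
For such a pair, let \(X_1,\dots,X_m,Y_1,\dots,Y_m\) be jointly Gaussian
vectors, each with law \(\gamma\), such that the \(X_i\) are independent,
the \(Y_l\) are independent, and
\[
\E[X_iY_l^{T}]\,=\,\rho\,\Id\qquad\text{for all }i\text{ and }l\,.
\]
The eigenvalues of the covariance matrix of the whole family belong to
\(\{1-m\rho,1,1+m\rho\}\), hence to \([1/2,2]\). For \(0\leq j,k\leq m\), set
\[
H_{j,k}\,=\,\sum_{i=1}^jV(X_i)+\sum_{l=1}^kU(Y_l)\,,\qquad
Z_{j,k}\,=\,\E\bigl[e^{-H_{j,k}}\bigr]\,.
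\]
The upper bound in the next proposition is the self-convolution argument of
\cite[proposition~2.4]{NT1} and \cite[section~2]{Milman}.

\begin{proposition}
\label{prop:product}
We have \(Z_{j,k}\geq a^jb^k\) for all \(j,k\), and
\(Z_{m,m}\leq\gamma(A\cap B)^m\).
\end{proposition}

\begin{proof}
If \(jk=0\), then \(Z_{j,k}=a^jb^k\). Suppose that \(j,k\geq1\). Put
\(\overline X_j=(X_1+\dots+X_j)/j\) and
\[
f_j(x)\,=\,\E\biggl[\,\prod_{i=1}^j
f\Bigl(\frac x{\sqrt j}+X_i-\overline X_j\Bigr)\biggr]\,.
\]
This is the conditional expectation of \(f(X_1)\cdots f(X_j)\) given
\(\sqrt j\,\overline X_j=x\). It is even, it is log-concave by (P), and its
mean is \(a^j\). Define \(\overline Y_k\) and \(g_k\) likewise. The three
families
\[
(X_i-\overline X_j)_{i\leq j}\,,\qquad
(Y_l-\overline Y_k)_{l\leq k}\,,\qquad
(\overline X_j,\overline Y_k)
\]
are uncorrelated, hence independent. Therefore
\(Z_{j,k}=\int f_j\,T_{\rho\sqrt{jk}}\,g_k\,d\gamma\), and (R) gives
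\[
a^jb^k\,\leq\,Z_{j,k}\,\leq\,\int f_jg_k\,d\gamma\,.
\]
Splitting \(2j\) copies into two groups of \(j\) copies, we see that
\[
f_{2j}(x)\,=\,\int f_j\Bigl(\frac{x+z}{\sqrt2}\Bigr)
f_j\Bigl(\frac{x-z}{\sqrt2}\Bigr)\,d\gamma(z)\,.
\]
For each fixed \(x\), the integrand is an even log-concave function of
\(z\), and the same is true for \(g_{2j}\). Applying (R) in the variable
\(z\), we get
\[
f_{2j}(x)g_{2j}(x)\,\leq\,\int(f_jg_j)\Bigl(\frac{x+z}{\sqrt2}\Bigr)
(f_jg_j)\Bigl(\frac{x-z}{\sqrt2}\Bigr)\,d\gamma(z)\,.
\]
By the rotation invariance of \(\gamma\otimes\gamma\), it follows that
\(\int f_{2j}g_{2j}\,d\gamma\leq(\int f_jg_j\,d\gamma)^2\). As \(m\) is a
power of two, we obtain \(Z_{m,m}\leq(\int fg\,d\gamma)^m\). A last use of
(R) gives
\(\int fg\,d\gamma=\int\1_A\,T_{1/2}\1_B\,d\gamma\leq\gamma(A\cap B)\).
\end{proof}

We take sections along the last copies, which we denote by
\((X,Y)=(X_m,Y_m)\). For \(0\leq j<m\), define
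\[
\psi_j(x)\,=\,\frac{\E\bigl[e^{-H_{j,m}}\mid X=x\bigr]}{Z_{j,m}}\,,\qquad
w_j(x,y)\,=\,
\frac{\E\bigl[e^{-H_{j,m-1}}\mid X=x,\,Y=y\bigr]}{Z_{j,m-1}}\,.
\]
Conditional expectations are always computed with the Gaussian conditional
laws, so these functions are defined everywhere. They are smooth, positive,
bounded and even, and \(\E[\psi_j(X)]=\E[w_j(X,Y)]=1\). By exchangeability
and conditioning, they satisfy the identities
\begin{equation}
\label{eq:sections}
\int f\psi_j\,d\gamma\,=\,\frac{Z_{j+1,m}}{Z_{j,m}}\,,\qquad
\E\bigl[g(Y)w_j(X,Y)\bigr]\,=\,\frac{Z_{j,m}}{Z_{j,m-1}}\,.
\end{equation}

\begin{corollary}
\label{cor:good}
There is an index \(j\) in \(\{0,\dots,m-1\}\) such that
\(\Cov(f,\psi_j)\leq\Delta(A,B)/b\).
\end{corollary}

\begin{proof}
By \eqref{eq:sections} and proposition~\ref{prop:product},
\[
\prod_{j=0}^{m-1}\int f\psi_j\,d\gamma\,=\,\frac{Z_{m,m}}{b^m}
\,\leq\,\Bigl(a+\frac{\Delta(A,B)}b\Bigr)^m.
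\]
The factor of index \(j\) equals \(a+\Cov(f,\psi_j)\). We choose the smallest
one.
\end{proof}

To define the defect, we need an exact formula for covariances with \(f\).
The next lemma is a form of Harg\'e's inequality \cite{Harge} with an
explicit remainder. Its proof, based on a Stein kernel, is in the appendix.

\begin{lemma}
\label{lem:field}
There is a measurable map \(S\) from \(\R^n\) to the positive semi-definite
matrices such that
\[
\int S\,d\gamma\,=\,\frac{\Inf(A)}{2\sqrt2}\,,\qquad
\int\|S\|_2^2\,d\gamma\,\leq\,1\,,
\]
and such that, for every smooth function \(\Theta\) with bounded Hessian,
\begin{equation}
\label{eq:field}
\Cov(f,-\Theta)\,=\,\int\langle S,\nabla^2\Theta\rangle\,d\gamma\,.
\end{equation}
\end{lemma}

\noindent
Set \(G=g\,\nabla^2U\). We define the defect and its mass by
\[
\omega(x,y)\,=\,\bigl\langle S(x),G(y)\bigr\rangle\,,\qquad
Q(\rho)\,=\,\int\langle S,T_\rho G\rangle\,d\gamma\,,
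\]
where \(T_\rho\) acts on each entry. Neither depends on \(m\), and
\(Q(\rho)=\E[\omega(X,Y)]\) for every admissible pair.

\begin{proposition}
\label{prop:defect}
The defect \(\omega\) is non-negative, and \(\E[\omega(X,Y)^2]\leq1\). The
function \(Q\) extends to an even holomorphic function on the unit disc,
bounded by \(1\), and
\[
Q(0)\,\geq\,\frac14\,\I(A,B)\,.
\]
\end{proposition}

\begin{proof}
The matrices \(S(x)\) and \(G(y)\) are positive semi-definite, so
\(\omega\geq0\). Lemma~\ref{lem:potential} gives
\(\|G\|_2^2\leq4Ue^{-2U}\leq1\). Hence \(\omega(x,y)\leq\|S(x)\|_2\), which
bounds the second moment. Let \(S^{(k)}\) and \(G^{(k)}\) be the Hermite
components of degree \(k\) of \(S\) and \(G\). Then
\[
Q(\rho)\,=\,\sum_{k\geq0}\rho^k\int\langle S^{(k)},G^{(k)}\rangle\,d\gamma\,.
\]
By the Cauchy--Schwarz inequality, the absolute values of the coefficients
sum to at most \(1\). The odd coefficients vanish because \(G\) is even.
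Finally, \(G=-\nabla^2g+g\,\nabla U\nabla U^{T}\succeq-\nabla^2g\), and
Gaussian integration by parts yields
\[
\int G\,d\gamma\,\succeq\,\int g(y)(\Id-yy^{T})\,d\gamma(y)
\,=\,\frac{\Inf(B)}{\sqrt2}\,.
\]
Taking the inner product with the positive semi-definite matrix
\(\int S\,d\gamma\) gives the bound on \(Q(0)\).
\end{proof}

\section{Analytic estimates}
\label{sec:estimates}

\subsection{Curvature and moments of the sections}

We start with a standard consequence of (BL), which goes back to
\cite{BL}.

\begin{lemma}
\label{lem:hessian}
Let \(H\) be a smooth non-negative function on \(\R^N\) such that
\(0\preceq\nabla^2H\preceq\Id\). Let \(\zeta\) be a non-degenerate centered
Gaussian vector in \(\R^N\) with covariance at most \(2\,\Id\), and let \(R\)
be a matrix with \(N\) rows. Define
\[
\Theta(z)\,=\,-\log\E\bigl[e^{-H(Rz+\zeta)}\bigr]\,,\qquad
\E_z[h]\,=\,e^{\Theta(z)}\,\E\bigl[(he^{-H})(Rz+\zeta)\bigr]\,.
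\]
Then
\[
\frac13\,R^{T}\,\E_z[\nabla^2H]\,R\,\preceq\,\nabla^2\Theta(z)
\,\preceq\,R^{T}\,\E_z[\nabla^2H]\,R\,.
\]
\end{lemma}

\begin{proof}
Fix a vector \(u\), and put \(v=Ru\) and \(M=\nabla^2H\). Differentiating
under the expectation gives
\[
u\cdot\nabla^2\Theta(z)u\,=\,\E_z[v\cdot Mv]-\Var_z(v\cdot\nabla H)\,,
\]
where \(\Var_z\) is the variance under \(\E_z\). This proves the upper bound.
The probability measure associated with \(\E_z\) has a density \(e^{-W}\)
with \(\nabla^2W\succeq\frac12\Id+M\). By (BL),
\[
\Var_z(v\cdot\nabla H)\,\leq\,
\E_z\Bigl[v\cdot M\bigl(\tfrac12\Id+M\bigr)^{-1}Mv\Bigr]
\,\leq\,\frac23\,\E_z[v\cdot Mv]\,,
\]
because \(t/(\frac12+t)\leq\frac23\) for \(t\) in \([0,1]\).
\end{proof}

\noindent
The next lemma says that an even density with small curvature has large
positive and negative moments. It is close in spirit to the improved
reverse hypercontractivity for even functions of Nakamura and Tsuji
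\cite{NT3}. We give a direct proof in the appendix. Here \(\gamma\) is the
standard Gaussian measure in an arbitrary dimension.

\begin{lemma}
\label{lem:moments}
Let \(0<\kappa\leq1/8\) and \(\lambda=1/(8\kappa)\). Let \(\Theta\) be a
smooth even function such that \(0\preceq\nabla^2\Theta\preceq\kappa\,\Id\)
and \(\int e^{-\Theta}d\gamma=1\). Then, for both choices of the sign,
\[
\log\int e^{\pm\lambda\Theta}\,d\gamma\,\leq\,
6\lambda^2\int\|\nabla^2\Theta\|_2^2\,e^{-\Theta}\,d\gamma\,.
\]
\end{lemma}

\noindent
We apply it to the sections. The important feature of the resulting bound
is that its right-hand side depends neither on the dimension nor on the
number of copies.

\begin{proposition}
\label{prop:moments}
Let \((m,\rho)\) be admissible, and set \(\varepsilon=m\rho^2\) and
\(\lambda=1/(32\varepsilon)\). For \(0\leq j<m\),
\[
\E\bigl[\psi_j(X)^{\pm\lambda}\bigr]\,\leq\,\frac1{ab}\,,\qquad
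\E\bigl[w_j(X,Y)^{\pm\lambda}\bigr]\,\leq\,\frac1{ab}\,.
\]
\end{proposition}

\begin{proof}
We treat the two sections together. For \(\psi_j\), let \(k=m\) and
\(\eta=X\). For \(w_j\), let \(k=m-1\) and \(\eta=\Sigma^{-1/2}(X,Y)\), where
\(\Sigma\succeq\frac12\Id\) is the covariance matrix of \((X,Y)\). In both
cases \(\eta\) is a standard Gaussian vector, and the section is
\[
e^{-\Theta(\eta)}\,=\,\frac{\E\bigl[e^{-H_{j,k}}\mid\eta\bigr]}{Z_{j,k}}\,,
\]
where \(\Theta\) is smooth and even. If \(j=k=0\), the section is identically
\(1\), so we assume that \(j+k\geq1\).

Let \(\xi=(X_1,\dots,X_j,Y_1,\dots,Y_k)\). This vector has at most \(2m\)
blocks \(\xi_\alpha\), and
\(H_{j,k}=H(\xi)=\sum_\alpha V_\alpha(\xi_\alpha)\), where each
\(V_\alpha\) is \(V\) or \(U\). Write \(\xi=R\eta+\zeta\) with
\(R=\E[\xi\eta^{T}]\). The Gaussian vector \(\zeta\) is independent of
\(\eta\). It is non-degenerate, because the copies on which we condition do
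not appear in \(\xi\), and its covariance is at most that of \(\xi\), hence
at most \(2\,\Id\). So lemma~\ref{lem:hessian} applies.

Each block \(\xi_\alpha\) is correlated with at most one of the
conditioning copies, with correlation \(\rho\). The corresponding block
\(R_\alpha=\E[\xi_\alpha\eta^{T}]\) therefore satisfies
\(\|R_\alpha\|_{\op}^2\leq2\rho^2\). Lemma~\ref{lem:hessian} gives
\[
0\,\preceq\,\nabla^2\Theta(z)\,\preceq\,
\sum_\alpha R_\alpha^{T}\,\E_z[\nabla^2V_\alpha]\,R_\alpha\,.
\]
By lemma~\ref{lem:potential}, it follows that
\(\nabla^2\Theta\preceq4\varepsilon\,\Id\). Since the norm \(\|\cdot\|_2\) is
monotone on positive semi-definite matrices, the same lemma and the
Cauchy--Schwarz inequality give
\[
\|\nabla^2\Theta(z)\|_2^2\,\leq\,
\Bigl(4\rho^2\sum_\alpha\E_z\bigl[\sqrt{V_\alpha}\,\bigr]\Bigr)^2
\,\leq\,32m\rho^4\,\E_z[H]\,.
\]
By Jensen's inequality and proposition~\ref{prop:product},
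\[
\int\E_z[H]\,e^{-\Theta(z)}\,d\gamma(z)
\,=\,\frac{\E\bigl[H_{j,k}\,e^{-H_{j,k}}\bigr]}{Z_{j,k}}
\,\leq\,\log\frac1{Z_{j,k}}\,\leq\,m\log\frac1{ab}\,.
\]
Admissibility implies \(\varepsilon\leq1/64\), so we may use
lemma~\ref{lem:moments} with \(\kappa=4\varepsilon\). We conclude that
\[
\log\int e^{\pm\lambda\Theta}\,d\gamma\,\leq\,
6\lambda^2\cdot32\varepsilon^2\log\frac1{ab}\,\leq\,\log\frac1{ab}\,.
\qedhere
\]
\end{proof}

\subsection{An estimate on a defect of small mass}

The following lemma has the role of the first-level inequality of
\cite[proposition~2.2]{Talagrand}, which Tesio \cite{Tesio} applies to the
defect event of the BK inequality.

\begin{lemma}
\label{lem:rare}
Let \(\omega\geq0\) and \(h>0\) be random variables, and let \(p>0\).
Suppose that \(\E[\omega]=q>0\), \(\E[\omega^2]\leq1\) and
\(\E[h^{-p}]\leq M\). Then
\[
\E[\omega h]\,\geq\,q\,\Bigl(\frac{q^2}M\Bigr)^{1/p}.
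\]
\end{lemma}

\begin{proof}
We use Jensen's inequality under the density \(\omega/q\), and then the
Cauchy--Schwarz inequality:
\[
\Bigl(\frac{\E[\omega h]}q\Bigr)^{-p/2}\,\leq\,
\frac{\E[\omega h^{-p/2}]}q\,\leq\,\frac{\sqrt M}q\,.\qedhere
\]
\end{proof}

\subsection{A Bernstein inequality}

Our last tool converts a bound on the real axis into a bound on one
derivative. It replaces the extremal lemma on power series of \cite{DNS},
and it is proved in the appendix.

\begin{lemma}
\label{lem:bernstein}
Let \(d\geq1\), and let \(\Phi\) be holomorphic in a neighborhood of the
closed unit disc. Suppose that \(|\Phi|\leq e^{5d}\) on this disc, and that
\(|\Phi(t)|\leq1+d|t|\) for \(t\) in \([-1,1]\). Then
\(|\Phi'(0)|\leq50d\).
\end{lemma}

\section{Proof of the main results}
\label{sec:proofs}

\subsection{The lower bound for sets}

Fix a number \(D\) in \(]0,1]\) such that \(\Delta(A,B)\leq D\), and set
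\[
d\,=\,\log\frac e{abD}\,\geq\,1\,.
\]
We first bound the mass of the defect by the gap.

\begin{proposition}
\label{prop:key}
For every admissible pair \((m,\rho)\),
\[
m\rho^2\,Q(\rho)\,\leq\,6D\exp\bigl(224\,m\rho^2d\bigr)\,.
\]
\end{proposition}

\begin{proof}
Set
\[
\varepsilon\,=\,m\rho^2\,,\qquad
\lambda\,=\,\frac1{32\varepsilon}\,\geq\,2\,,\qquad
\theta\,=\,(abD)^{1/\lambda}\,\leq\,1\,.
\]
Since \(\varepsilon\leq1\), we may assume that \(Q(\rho)\geq D\). Let \(j\) be
given by corollary~\ref{cor:good}, and write \(\psi=\psi_j\) and \(w=w_j\).
The proof of proposition~\ref{prop:moments} shows that
\(\Theta=-\log\psi\) is even and convex, with bounded Hessian. We estimate
\(\Cov(f,\log\psi)\) from both sides.

\smallskip\noindent\emph{Upper bound.}
Let \(\widetilde\psi=\max(\psi,\theta)\). The map
\(s\mapsto s-\theta\log\max(s,\theta)\) is non-decreasing. Hence the bounded
function \(\psi-\theta\log\widetilde\psi\) is even quasi-concave, and (R)
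gives
\[
\Cov(f,\log\widetilde\psi)\,\leq\,\frac{\Cov(f,\psi)}\theta
\,\leq\,\frac D{b\theta}\,.
\]
The remainder \(r=\log\widetilde\psi-\log\psi\) satisfies
\(0\leq r\leq(\theta/\psi)^\lambda\). By proposition~\ref{prop:moments},
\[
\Cov(f,-r)\,\leq\,a\int r\,d\gamma\,\leq\,\frac{\theta^\lambda}{ab}\,=\,D\,.
\]
Adding these two inequalities, we obtain
\begin{equation}
\label{eq:upper}
\Cov(f,\log\psi)\,\leq\,\frac{2D}{b\theta}\,.
\end{equation}

\smallskip\noindent\emph{Lower bound.}
We apply lemma~\ref{lem:hessian} to \(\psi\), as in the proof of
proposition~\ref{prop:moments}. The blocks of \(R\) are \(0\) for the
\(X_i\) and \(\rho\,\Id\) for the \(Y_l\). By exchangeability, the \(m\)
vectors \(Y_l\) give the same contribution, and therefore
\[
\nabla^2\Theta(x)\,\succeq\,\frac{m\rho^2}3\,
\frac{\E\bigl[\nabla^2U(Y)\,e^{-H_{j,m}}\mid X=x\bigr]}{Z_{j,m}\,\psi(x)}
\,=\,\frac\varepsilon{3\beta}\,
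\frac{\E\bigl[G(Y)\,w(X,Y)\mid X=x\bigr]}{\psi(x)}\,,
\]
where \(\beta=Z_{j,m}/Z_{j,m-1}\). We take the inner product with the
positive semi-definite matrix \(S(x)\) and we integrate. By
\eqref{eq:field},
\begin{equation}
\label{eq:lower}
\Cov(f,\log\psi)\,\geq\,\frac\varepsilon{3\beta}\,
\E\bigl[\omega(X,Y)\,h\bigr]\,,\qquad\text{where}\quad
h\,=\,\frac{w(X,Y)}{\psi(X)}\,.
\end{equation}
Proposition~\ref{prop:moments} and the Cauchy--Schwarz inequality give
\(\E[h^{-\lambda/2}]\leq1/(ab)\). Thanks to proposition~\ref{prop:defect},
we can apply lemma~\ref{lem:rare} with \(p=\lambda/2\). Since
\(Q(\rho)\geq D\), we get
\[
\E\bigl[\omega(X,Y)\,h\bigr]\,\geq\,
Q(\rho)\bigl(ab\,Q(\rho)^2\bigr)^{2/\lambda}\,\geq\,\theta^4Q(\rho)\,.
\]
To bound \(\beta\), we use \eqref{eq:sections}, Jensen's inequality under the
density \(g(Y)/b\), the bound \(g\leq1\) and
proposition~\ref{prop:moments}:
\[
\frac\beta b\,\leq\,
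\Bigl(\frac{\E[g(Y)\,w(X,Y)^\lambda]}b\Bigr)^{1/\lambda}
\,\leq\,(ab^2)^{-1/\lambda}\,\leq\,\theta^{-2}\,.
\]
Thus the right-hand side of \eqref{eq:lower} is at least
\(\varepsilon\theta^6Q(\rho)/(3b)\). Comparing with \eqref{eq:upper} yields
\(\varepsilon Q(\rho)\leq6D\theta^{-7}\), and
\(\theta^{-7}\leq e^{7d/\lambda}=e^{224\varepsilon d}\).
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:sets}]
Write \(\I=\I(A,B)\). If \(\I=0\), the statement is Royen's inequality.
Otherwise \(ab>0\) by \eqref{eq:bessel}, and the previous results apply. Let
\(D\) and \(d\) be as above.

We first choose the number of copies. Fix \(t\) in \(]0,1]\), and let \(m\)
be the largest power of two such that
\[
m\,\leq\,\max\Bigl(1,\frac1{t+dt^2}\Bigr)\,.
\]
Then
\[
m\,\leq\,\frac1t\,,\qquad mdt^2\,\leq\,1+dt^2\,,\qquad
\frac1m\,\leq\,2(t+dt^2)\,.
\]
The first inequality shows that \((m,t/8)\) is admissible.
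Proposition~\ref{prop:key} gives
\[
mt^2\,Q(t/8)\,\leq\,384\,D\exp\bigl(4mdt^2\bigr)\,,
\]
and the two other inequalities turn this into
\begin{equation}
\label{eq:real}
0\,\leq\,t\,Q(t/8)\,e^{-4dt^2}\,\leq\,768\,e^4D\,(1+dt)\,.
\end{equation}
Consider the function
\[
\Phi(z)\,=\,\frac{z\,Q(z/8)\,e^{-4dz^2}}{768\,e^4D}\,.
\]
By proposition~\ref{prop:defect}, it is odd and holomorphic for \(|z|<8\),
and \(|\Phi|\leq e^{4d}/D\leq e^{5d}\) on the closed unit disc. By
\eqref{eq:real} and oddness, \(|\Phi(t)|\leq1+d|t|\) on \([-1,1]\).
Lemma~\ref{lem:bernstein} gives \(Q(0)\leq50\cdot768\,e^4Dd\). Since
\(\I\leq4Q(0)\), we have proved that
\begin{equation}
\label{eq:before-inversion}
\I\,\leq\,10^7\,D\log\frac e{abD}
\qquad\text{whenever}\quad \Delta(A,B)\leq D\,,\quad 0<D\leq1\,.
\end{equation}

It remains to invert this inequality. Let \(c=10^{-9}\), and suppose that
\(\Delta(A,B)<c\,\varphi(\I)\). We may then take \(D=c\,\varphi(\I)\). We
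have \(\varphi(\I)\geq\I^2\), and \(ab\geq\I^2\) by \eqref{eq:bessel}. Hence
\[
\log\frac e{abD}\,\leq\,\log\frac e{c\,\I^4}\,\leq\,25\log\frac e\I\,.
\]
Now \eqref{eq:before-inversion} gives \(\I\leq25\cdot10^7c\,\I=\I/4\), a
contradiction.
\end{proof}

\subsection{The lower bound for functions}

\begin{proof}[Proof of theorem~\ref{thm:functions}]
Adding constants and rescaling, we may assume that \(u\) and \(v\) have mean
\(0\) and variance \(1\). Then \(\I=\I(u,v)\) is at most \(1\). For real
numbers \(s\) and \(t\), let \(A_s=\{u>s\}\), \(B_t=\{v>t\}\) and
\(\I_{s,t}=\I(A_s,B_t)\). The functions \(u_s=\1_{A_s}-\1_{\{s<0\}}\) satisfy
\(\int u_s\,ds=u\) and \(\int|u_s|\,ds=|u|\), and likewise for \(v\).
Fubini's theorem therefore gives
\[
\Cov(u,v)\,=\,\iint\Delta(A_s,B_t)\,ds\,dt\,,\qquad
\I\,=\,\iint\I_{s,t}\,ds\,dt\,.
\]
Both integrands are non-negative, and we may assume that \(\I>0\).

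We show that very small values of \(\I_{s,t}\) contribute little. By
Chebyshev's inequality, \(|u_s|\) is the indicator function of a set of
measure at most \(p(s)=\min(1,s^{-2})\). Hypercontractivity \cite{Nelson}
states that \(\|P\|_{L^4}\leq3\|P\|_{L^2}\) for every \(P\) in the Hermite
space of degree two. By duality,
\[
\|\Inf(A_s)\|_2\,=\,\|\Inf(u_s)\|_2\,\leq\,3\|u_s\|_{L^{4/3}}
\,\leq\,3\,p(s)^{3/4}\,.
\]
Thus \(\I_{s,t}\leq9\,p(s)^{3/4}p(t)^{3/4}\). As \(\int p(s)^{3/5}ds=12\), we
have, for every \(\delta>0\),
\[
\iint_{\{\I_{s,t}<\delta\}}\I_{s,t}\,ds\,dt
\,\leq\,\delta^{1/5}\iint\I_{s,t}^{4/5}\,ds\,dt
\,\leq\,1296\,\delta^{1/5}\,.
\]
For \(\delta=(\I/2592)^5\), the right-hand side equals \(\I/2\). Applying
theorem~\ref{thm:sets} to the remaining pairs of levels, we obtain
\[
\Cov(u,v)\,\geq\,\frac c{\log(e/\delta)}
\iint_{\{\I_{s,t}\geq\delta\}}\I_{s,t}\,ds\,dt
\,\geq\,\frac{c\,\I}{2\log(e/\delta)}\,.
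\]
Since \(\log(e/\delta)\leq41\log(e/\I)\), the theorem holds with
\(c'=c/82\).
\end{proof}

\section{Examples and sharpness}
\label{sec:examples}

In this section, \(\asymp\) denotes equality up to universal positive
factors. In dimension one, an integration by parts gives
\begin{equation}
\label{eq:interval}
\Inf\bigl([-t,t]\bigr)\,=\,\frac{t\,e^{-t^2/2}}{\sqrt\pi}\,.
\end{equation}

\paragraph{Two intervals.}
The need for one logarithm was already observed in \cite{DNS}. We include a
computation for completeness. Let \(A=[-r,r]\) be the interval of measure
\(1/2\), so that \(r<1\), and let \(B_t=[-t,t]\) with \(t\geq1\). Then
\[
\Delta(A,B_t)\,=\,\frac{1-\gamma(B_t)}2\,\asymp\,\frac{e^{-t^2/2}}t\,,
\qquad
\I(A,B_t)\,\asymp\,t\,e^{-t^2/2}\,.
\]
Consequently \(\Delta(A,B_t)\asymp\varphi\bigl(\I(A,B_t)\bigr)\).

The same order is reached by two sets of measure \(1/2\). In the plane, take
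\(A\times\R\) and \(B_t\times J_t\), where \(J_t\) is the symmetric interval
of measure \(1/(2\gamma(B_t))\). The gap and the joint influence are both
multiplied by \(\gamma(J_t)\), which lies in \([1/2,1]\). As \(t\) varies,
the joint influence takes every sufficiently small positive value. Together
with theorem~\ref{thm:sets}, this shows that, for small \(x>0\),
\[
\inf\Bigl\{\,\Delta(A,B)\,:\,\I(A,B)=x,\;
\gamma(A)=\gamma(B)=\tfrac12\,\Bigr\}\,\asymp\,\frac x{\log(e/x)}\,,
\]
where the infimum is over the symmetric convex subsets of \(\R^n\), for any
\(n\geq2\).

\paragraph{The ball.}
Let \(A\) be the centered ball of radius \(\sqrt n\). By rotation invariance,
\(\Inf(A)=\alpha_n\Id\), and the central limit theorem gives, for large
\(n\),
\[
\alpha_n\,=\,\frac1{n\sqrt2}\int\bigl(n-|x|^2\bigr)_+\,d\gamma(x)
\,\asymp\,\frac1{\sqrt n}\,.
\]
Hence \(\I(A,A)=n\alpha_n^2\asymp1\), while \(\Delta(A,A)\) tends to \(1/4\).
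The bound has the right order, although every direction has a small
influence.

\paragraph{The cube.}
The joint influence does not determine the gap. Let \(A=[-t_n,t_n]^n\) be
the cube of measure \(1/2\). For large \(n\), we have
\(e^{-t_n^2/2}/t_n\asymp1/n\) and \(t_n^2\asymp\log n\). By
\eqref{eq:interval}, \(\Inf(A)=\alpha_n\Id\) with
\(\alpha_n\asymp(\log n)/n\). Thus \(\I(A,A)\asymp(\log n)^2/n\), whereas
\(\Delta(A,A)=1/4\). In particular, theorem~\ref{thm:sets} has no converse
that is uniform in the dimension.

\appendix
\section{Appendix: Proofs of the technical lemmas}

We prove lemmas~\ref{lem:field}, \ref{lem:moments} and~\ref{lem:bernstein}.
The first proof combines two known ideas: uniformly log-concave measures
have bounded Stein kernels \cite{Fathi}, and a Stein kernel governs the
derivative along the noise operator \cite{LNP}. We use the semigroup
construction of the kernel, because it also provides the \(L^2\) bound that
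we need.

\begin{proof}[Proof of lemma~\ref{lem:field}]
Let \(\mu\) be the centered probability measure \(f\,d\gamma/a\). It is the
reversible measure of the diffusion
\[
d\xi_t\,=\,-\bigl(\xi_t+\nabla V(\xi_t)\bigr)\,dt+\sqrt2\,dW_t\,,
\qquad\xi_0=x\,,
\]
where \((W_t)\) is a Brownian motion. Let \((P_t)\) be its semigroup. The
drift is smooth and Lipschitz by lemma~\ref{lem:potential}. Hence \(\xi_t\) is
differentiable in \(x\), and its Jacobian matrix \(J_t\) solves
\begin{equation}
\label{eq:jacobian}
\frac d{dt}J_t\,=\,-\bigl(\Id+\nabla^2V(\xi_t)\bigr)J_t\,,\qquad J_0=\Id\,.
\end{equation}
Since \(V\) is convex, \(\|J_t\|_{\op}\leq e^{-t}\). The matrix
\[
\tau(x)\,=\,\int_0^\infty\E[J_t]\,dt
\]
therefore satisfies \(\|\tau(x)\|_{\op}\leq1\). For smooth Lipschitz
functions \(u\) and \(h\), we have the classical covariance formula (see
\cite{BGL})
\[
\Cov_\mu(u,h)\,=\,\int_0^\infty\!\!\int\nabla P_tu\cdot\nabla h\,d\mu\,dt\,.
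\]
For \(u(x)=x_i\), it becomes
\begin{equation}
\label{eq:stein}
\int x_i\,h\,d\mu\,=\,\sum_{k=1}^n\int\tau_{ik}\,\partial_kh\,d\mu\,.
\end{equation}
Integrating \eqref{eq:jacobian} over \([0,\infty[\) gives
\(\Id-\tau(x)=\int_0^\infty\E[\nabla^2V(\xi_t)J_t]\,dt\), so that
\[
\|\Id-\tau\|_2\,\leq\,\int_0^\infty e^{-t}\,P_t\bigl(\|\nabla^2V\|_2\bigr)\,dt\,.
\]
The operators \(P_t\) are contractions of \(L^2(\mu)\). With
lemma~\ref{lem:potential}, this yields
\[
\int\|\Id-\tau\|_2^2\,f\,d\gamma\,\leq\,\int\|\nabla^2V\|_2^2\,f\,d\gamma
\,\leq\,4\int Ve^{-V}d\gamma\,\leq\,4\,.
\]
We now define
\[
S_0\,=\,f\Bigl(\Id-\frac{\tau+\tau^{T}}2\Bigr)\,,\qquad
S\,=\,\int_0^1s\,T_sS_0\,ds\,.
\]
These matrices are positive semi-definite because \(\|\tau\|_{\op}\leq1\).
Since \(f\leq1\), the norm of \(S_0\) in \(L^2(\gamma)\) is at most \(2\), and
so the norm of \(S\) is at most \(1\).

Let \(\Theta\) be smooth with bounded Hessian, and set
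\(F(s)=\int f\,T_s\Theta\,d\gamma\). For \(0<s<1\),
\[
F'(s)\,=\,\iint\nabla\Theta\bigl(sx+\sqrt{1-s^2}\,z\bigr)\cdot
\Bigl(x-\frac{sz}{\sqrt{1-s^2}}\Bigr)f(x)\,d\gamma(x)\,d\gamma(z)\,.
\]
We use \eqref{eq:stein} in the variable \(x\) and Gaussian integration by
parts in the variable \(z\). As \(\nabla^2\Theta\) is symmetric, we obtain
\[
F'(s)\,=\,s\int\bigl\langle\tau-\Id,\,T_s\nabla^2\Theta\bigr\rangle f\,d\gamma
\,=\,-s\int\bigl\langle T_sS_0,\nabla^2\Theta\bigr\rangle\,d\gamma\,.
\]
Since \(F(0)-F(1)=\Cov(f,-\Theta)\), integrating over \(s\) proves
\eqref{eq:field}. Finally, applying \eqref{eq:field} to all quadratic forms
gives
\[
\int S\,d\gamma\,=\,\frac12\int f(x)(\Id-xx^{T})\,d\gamma(x)
\,=\,\frac{\Inf(A)}{2\sqrt2}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:moments}]
Note that \(\lambda\geq1\). For \(|t|\leq\lambda\), let \(\gamma_t\) be the
probability measure proportional to \(e^{t\Theta}d\gamma\). The Hessian of
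its potential is \(\Id-t\nabla^2\Theta\succeq\frac12\Id\). By (BL),
\(\Var_{\gamma_t}(h)\leq2\int|\nabla h|^2d\gamma_t\). Set
\[
\Lambda(t)\,=\,\log\int e^{t\Theta}d\gamma\,,\qquad
K(t)\,=\,\int|\nabla\Theta|^2\,d\gamma_t\,.
\]
Then \(0\leq\Lambda''(t)=\Var_{\gamma_t}(\Theta)\leq2K(t)\). The gradient of
\(|\nabla\Theta|^2\) has norm at most \(2\kappa|\nabla\Theta|\), and therefore
\[
|K'(t)|\,=\,\bigl|\Cov_{\gamma_t}\bigl(\Theta,|\nabla\Theta|^2\bigr)\bigr|
\,\leq\,\sqrt{2K(t)}\,\sqrt{8\kappa^2K(t)}\,=\,4\kappa K(t)\,.
\]
As \(|t+1|\leq2\lambda\), Gronwall's lemma gives \(K(t)\leq eK(-1)\) on
\([-\lambda,\lambda]\). The measure \(\gamma_{-1}=e^{-\Theta}d\gamma\) is even,
and the Hessian of its potential is at least \(\Id\). The partial
derivatives of \(\Theta\) are odd, hence centered under this measure.
Applying (BL) to each of them gives
\[
K(-1)\,\leq\,\int\|\nabla^2\Theta\|_2^2\,e^{-\Theta}\,d\gamma\,.
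\]
Finally, \(\Lambda(0)=\Lambda(-1)=0\). By the error formula for linear
interpolation, \(\Lambda(t)=\frac12t(t+1)\Lambda''(s)\) for some \(s\) in
\([-\lambda,\lambda]\). It follows that
\(\Lambda(\pm\lambda)\leq2e\lambda^2K(-1)\), and \(2e\leq6\).
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:bernstein}]
On the closed upper half-disc we have \(|dz+i|\geq1\), and we define
\[
\Psi(z)\,=\,\frac{\Phi(z)}{\sqrt2\,(dz+i)}\,,\qquad
h(z)\,=\,\frac2\pi\arg\frac{1+z}{1-z}\quad(z\neq\pm1)\,.
\]
The modulus of \(\Psi\) is at most \(1\) on the diameter and at most
\(e^{5d}\) everywhere. The function \(h\) is harmonic and bounded, it equals
\(0\) on the diameter and \(1\) on the arc. Thus \(\log|\Psi|-5d\,h\) is
subharmonic, bounded above, and non-positive at every boundary point other
than \(\pm1\). By the extended maximum principle, it is non-positive in the
half-disc.

Let \(r=1/(10d)\). If \(|z|=r\), then
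\(|\arg(1\pm z)|\leq\arcsin r\leq\pi r/2\), so \(h(z)\leq2r\). On the upper
half of the circle of radius \(r\), we therefore have
\[
|\Phi(z)|\,\leq\,\sqrt2\,(1+dr)\,e^{10dr}\,\leq\,5\,.
\]
The same argument applied to \(z\mapsto\Phi(-z)\) covers the lower half.
Cauchy's estimate gives \(|\Phi'(0)|\leq5/r=50d\).
\end{proof}

\end{document}
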